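\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pred}{\bar\varphi}

\title{Stable Matching with Complementarities and Finite Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When agents view partners as complements, a stable matching may not exist. Known large-market remedies require that complementarities be rare, that schools be large, or that each agent have many interchangeable partners. This paper shows that none of these conditions is needed. Consider a large random market with short lists and small schools, in which one side has substitutable preferences and the other has arbitrary preferences. With high probability, an exactly stable matching exists after deleting a vanishing fraction of the applications.

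These almost stable matchings are characterized by an extension of the Poisson model of Arnosti (2022). Each of them is close to a fixed point of the model, and each fixed point is approximated by one of them. Both conclusions follow from finite bounds that hold for any market in this domain whose applications are shuffled within large groups. Existence fails if both sides have complementarities, and in some markets no local algorithm can find the matchings that exist.
\end{abstract}

\maketitle

\section{Introduction}

The existence theorem of Gale and Shapley (1962) depends on agents viewing their partners as substitutes. Many participants in matching markets do not. A couple wants two jobs in the same city, a program opens only if it reaches a minimum enrollment, and a small firm needs a team with several different skills. A single agent with such preferences can leave a market without any stable matching. An important question is whether this problem remains serious in large markets, and if not, how to predict their outcomes.

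One line of work assumes that complementarities are \emph{rare}. In random markets with $n$ doctors, Kojima, Pathak and Roth (2013) allow $o(\sqrt n)$ couples, and Ashlagi, Braverman and Hassidim (2014) allow $n^{1-\varepsilon}$. The latter authors also show that with linearly many couples, stable matchings fail to exist with constant probability.

A second line is suited to markets where schools are \emph{large}. Che, Kim and Kojima (2019) prove existence when finitely many firms choose continuously from a continuum of workers. Nguyen and Vohra (2018) accommodate any number of couples by changing each capacity by at most two. This is a small change for a large hospital, but not for one with two positions.

A third line assumes that partners are \emph{interchangeable}. Azevedo and Hatfield (2018) prove existence in a continuum economy where one side has substitutable preferences and the other is unrestricted. This is the closest antecedent of our existence result, and we use the same preference domain. Related theorems are due to Jagadeesan and Vocke (2024), Carmona and Laohakunakorn (2024), and Greinecker and Vocke (2026). In these models an agent can contract with any agent of a given type, so a fractional solution can be implemented by splitting each type into groups. That is not possible when each student applies to a few particular schools.

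These results leave out markets in which schools are small, lists are short and idiosyncratic, and complementarities are widespread.

\subsection{The Continuum Model of Arnosti (2022)}

Arnosti (2022) proposes a model designed for small schools. It treats the number of students interested in a school as a Poisson random variable, and seeks admission probabilities that are consistent with the interest they generate. With responsive preferences the model has a unique solution, which agrees closely with simulations. He leaves rigorous accuracy guarantees for small capacities as an open problem. Limits of this kind have been derived in special cases, such as independent uniform preferences (Arnosti, 2015; Aguiar and Hong, 2026).

The equations of his model can be written down for arbitrary preferences. However, it is then unclear whether their solutions describe anything. There may be several solutions, while the finite market may have no stable matching at all. The natural way to justify such equations is to follow deferred acceptance for a bounded number of rounds. With complementarities, neither this nor any other local procedure will do (Proposition \ref{prop:local}).

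\subsection{Our Contributions}

We extend the model to arbitrary preferences over sets. Theorem \ref{thm:main} shows that if either side is substitutable, then the model is \emph{exact}: its solutions are precisely the limits of almost stable matchings in large random markets. In particular, almost stable matchings exist. This covers any share of couples, arbitrary preferences of small firms over teams, and coalition formation. As a special case, it gives an accuracy guarantee for Arnosti's model with fixed capacities and many schools.

Theorems \ref{thm:existence} and \ref{thm:accuracy} are finite versions that require very little randomness. Take \emph{any} market with bounded lists and one substitutable side. Divide its applications into groups of average size $M$ in any way, and shuffle partners within each group. Then deleting a fraction $O(\sqrt{\log(1+M)/M})$ of the applications restores exact stability. In general, a fraction of order $(\log M)/M$ is necessary (Proposition \ref{prop:cycles}), and the substitutable side cannot be dispensed with (Proposition \ref{prop:both}).

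The main new tool is an exact identity (Lemma \ref{lem:urn}), which expresses the expected number of solutions to the stability equations as a probability in a simple urn experiment. It holds for any behavior of the unrestricted side. We combine it with several familiar ideas. These are the fixed-point description of stability (Fleiner, 2003; Echenique and Oviedo, 2004; Hatfield and Milgrom, 2005), the principle of deferred decisions (Knuth, 1976), planting (Achlioptas and Coja-Oghlan, 2008), and the use of concentration to strengthen a second moment bound (Frieze, 1990; Backhausz, Bordenave and Szegedy, 2021).

\section{Model}\label{sec:model}

A finite market consists of students, schools, and \emph{contracts} (or applications), each of which joins one student and one school. Agent $v$ has a set of contracts $E_v$ and a strict ranking of its subsets. We write $C_v(B)$ for the best subset of $B\subseteq E_v$, and $B+e$ for $B\cup\{e\}$. A capacity is modeled by ranking oversized sets below $\emptyset$. Because choices come from a ranking,
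\begin{equation}\label{eq:irc}
C_v(B)\subseteq B'\subseteq B\quad\Longrightarrow\quad C_v(B')=C_v(B).
\end{equation}
The contracts that $v$ \emph{wants} when $B$ is available are
\[ W_v(B)=\{e\in E_v: e\in C_v(B+e)\}. \]
Note that $W_v(B)\cap B=C_v(B)$, and that whether $e\in W_v(B)$ does not depend on whether $e\in B$.

Agent $v$ is \emph{substitutable} if $e\in B'\subseteq B$ and $e\in C_v(B)$ imply $e\in C_v(B')$. For such an agent, $C_v(Y)=Y$ whenever $Y\subseteq C_v(B)$. Furthermore, $C_v(B+e)\subseteq C_v(B)+e$, so \eqref{eq:irc} gives
\begin{equation}\label{eq:pi}
W_v(B)=W_v(C_v(B)).
\end{equation}
We say that \emph{one side is substitutable} if all students are substitutable or all schools are.

\begin{definition}[Almost Stability]
A \textbf{matching} is a set of contracts $\mu$, and $\mu_v=\mu\cap E_v$. It is \textbf{individually rational} if $C_v(\mu_v)=\mu_v$ for all $v$. A nonempty set of contracts $Y$ disjoint from $\mu$ \textbf{blocks} $\mu$ if $Y_v\subseteq C_v(\mu_v\cup Y_v)$ for all $v$. A matching is \textbf{$k$-stable} if it is individually rational and some set of at most $k$ contracts meets every blocking set.
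\end{definition}

The case $k=0$ is the standard notion of stability (Hatfield and Kominers, 2012), which allows blocking sets of any size. A $k$-stable matching becomes exactly stable once at most $k$ unused contracts are \emph{deleted} from the market.

\subsection{Random Markets}

There is a finite set $\T$ of school types. Each application carries a \emph{label} in a standard Borel space $\Z=\bigsqcup_{\tau\in\T}\Z_\tau$. The label specifies the type of school applied to and everything that this school observes, such as priority, skills, or demographic group.

A student type $\theta$ consists of a list of labels $z_1,\dots,z_\ell$, where $\ell$ is at most a fixed number $L$, and a strict ranking of the subsets of $\{1,\dots,\ell\}$. Types are distributed according to a finite measure $\eta$, so labels and preferences may be correlated arbitrarily. The induced measure on labels is $\lambda(Q)=\int\sum_i\one(z_i\in Q)\,d\eta(\theta)$, which we assume is nonzero.

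A school of type $\tau$ ranks sets of applications by a measurable utility function $u_\tau$ of the multiset of their labels. We rule out ties: for every $d$ and $\lambda^d$-almost every $(z_1,\dots,z_d)\in\Z_\tau^d$, the $2^d$ subsets have distinct utilities. Labels may include lottery numbers for this purpose. Substitutability of a side is required only for $\eta$-almost every type, or for almost every such tuple.

For $n\ge L$, the market $\M_n$ has $n$ schools of each type, and $\lfloor n|\eta|\rfloor$ students drawn independently from $\eta/|\eta|$, where $|\eta|$ is the total mass. Independently for each student, her applications go to uniformly random distinct schools of the specified types. Thus, lists and capacities stay fixed as the market grows.

\subsection{Admissions to Interest}

Following Arnosti (2022), we describe the continuum market by an \emph{admissions function} $A:\Z\to[0,1]$ and an \emph{interest function} $I:\Z\to[0,1]$. Here $A(z)$ is the probability that the school wants an application labeled $z$, and $I(z)$ is the probability that the student wants it. (His interest function is a cumulative version of ours.) Functions that agree $\lambda$-almost everywhere are identified.

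Given $A$, let $B_\theta^A$ contain each application $i$ of type $\theta$ independently with probability $A(z_i)$. Define $\mI(A)$ to be the density with respect to $\lambda$ of the measure
\[ Q\mapsto\int\sum_i\one(z_i\in Q)\,\p\big(i\in W_\theta(B_\theta^A)\big)\,d\eta(\theta). \]

\subsection{Interest to Admissions}

Given $I$, let $\Pi_\tau^I$ be a Poisson process on $\Z_\tau$ with intensity $I\,d\lambda$. It represents the interested applicants at one school. Define
\begin{equation}\label{eq:admissions}
\mA(I)(z)=\p\big(z\in C_\tau(\Pi_\tau^I+z)\big),\qquad z\in\Z_\tau.
\end{equation}

\subsection{Definition of Stability}

\begin{definition}
The pair $(I,A)$ is a \textbf{stable outcome} if $I=\mI(A)$ and $A=\mA(I)$.
\end{definition}

We compare outcomes to matchings using statistics. A \emph{statistic} $\varphi$ assigns to each agent a vector in $[0,1]^J$. For a student, this is a measurable function of her type and the applications she holds. For a school, it is a measurable function of its type and the labels it holds. Examples include indicators for a student's rank or for the composition of a school. We write $\varphi(\mu)$ for the sum over all agents, and use the maximum norm on $\mathbb R^J$. The predicted value of $\varphi(\mu)/n$ is
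\[ \pred(I,A)=\int\E\,\varphi\big(\theta,C_\theta(B_\theta^A)\big)\,d\eta(\theta)+\sum_{\tau\in\T}\E\,\varphi\big(\tau,C_\tau(\Pi_\tau^I)\big). \]

\section{Results}\label{sec:results}

Section \ref{sec:limit} states the main theorem, and Section \ref{sec:shuffled} states the finite bounds from which it follows. Section \ref{sec:urn} presents the central argument. The remaining steps are in Appendix \ref{app:results}.

\subsection{Large Markets: Almost Stable Matchings = Stable Outcomes}\label{sec:limit}

\begin{theorem}[The Continuum Model is Exact]\label{thm:main}
Suppose that one side is substitutable. Then a stable outcome exists. Moreover, for every statistic $\varphi$ and every $\delta>0$, the following hold.
\begin{itemize}
\item[(a)] Let $(I,A)$ be any stable outcome. With probability tending to one, $\M_n$ has a $\delta n$-stable matching $\mu$ with $|\varphi(\mu)/n-\pred(I,A)|\le\delta$.
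\item[(b)] Let $k_n=o(n)$. With probability tending to one, every $k_n$-stable matching $\mu$ of $\M_n$ satisfies $|\varphi(\mu)/n-\pred(I,A)|\le\delta$ for some stable outcome $(I,A)$.
\end{itemize}
\end{theorem}

Letting $\delta$ decrease slowly in (a) shows that $\M_n$ has an $o(n)$-stable matching with probability tending to one. No continuity, genericity or uniqueness assumption is made. Part (a) applies even to outcomes that repel the iteration $I\mapsto\mI(\mA(I))$.

\subsection{Finite Markets: Existence and Accuracy}\label{sec:shuffled}

Start with any finite market that has $N\ge1$ contracts, and at most $\Delta$ per agent. Partition the contracts into $K$ nonempty \emph{classes}, of sizes $N_1,\dots,N_K$. Cut each contract into a student \emph{slot} and a school slot, and let agents keep their preferences over sets of their own slots. Let $E_S$ and $E_H$ be the sets of student slots and school slots. The \emph{shuffled market} reconnects them by a uniformly random class-preserving bijection $\pi:E_S\to E_H$. For example, a class could consist of the second-choice applications from one neighborhood to another that fall in a given priority band.

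For $B\subseteq E_S$, let $W_S(B)=\bigcup_sW_s(B\cap E_s)$, where $s$ ranges over students. Define $W_H(U)$ for $U\subseteq E_H$ in the same way. Write $|\cdot|_c$ for the number of slots of class $c$ in a set. Given $x,y\in[0,1]^K$, let $U^x\subseteq E_H$ and $B^y\subseteq E_S$ contain each slot of class $c$ independently, with probability $x_c$ and $y_c$ respectively. The analogs of the maps in Section \ref{sec:model} are
\[ \mI_c(y)=\E|W_S(B^y)|_c/N_c,\qquad \mA_c(x)=\E|W_H(U^x)|_c/N_c. \]
With $\|x\|=\sum_cN_c|x_c|$, define the \emph{residual}
\[ r(x,y)=\|x-\mI(y)\|+\|y-\mA(x)\|. \]
By Brouwer's theorem, some pair has residual zero.

A statistic is now any family of functions $\varphi_v$ from subsets of $v$'s slots to $[0,1]^J$, and $\varphi(\mu)=\sum_v\varphi_v(\mu_v)$. We let
\[ \Phi(U,B)=\sum_h\varphi_h(C_h(U\cap E_h))+\sum_s\varphi_s(C_s(B\cap E_s)),\qquad \pred(x,y)=\E\,\Phi(U^x,B^y). \]
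Finally, define
\begin{equation}\label{eq:t0}
t_0=\sum_c\log(N_c+1),\quad\text{so that}\quad \max\{K\log2,\ \log(N+1)\}\le t_0\le K\log(1+N/K).
\end{equation}
In the next two theorems, we fix a shuffled market in which one side is substitutable, a statistic $\varphi$, and a number $t\ge t_0+\log J$. The letter $\kappa$ denotes an absolute constant.

\begin{theorem}[Existence]\label{thm:existence}
With probability at least $1-e^{-t}$, for every $x,y\in[0,1]^K$ there is a $k$-stable matching $\mu$ with
\[ k+|\varphi(\mu)-\pred(x,y)|\le\kappa\Delta^4\big(r(x,y)+\sqrt{Nt}\big). \]
\end{theorem}

\begin{corollary}\label{cor:shuffle}
Let $M=N/K$ be the average class size. With probability at least $1-1/(N+1)$, the shuffled market has a $k$-stable matching with $k/N\le\kappa\Delta^4\sqrt{\log(1+M)/M}$.
\end{corollary}

This follows by taking $J=1$, $t=t_0$ and $r(x,y)=0$. When $K$ and $\Delta$ are fixed, it says that $O(\sqrt{N\log N})$ deletions suffice.

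For the converse, let $p$ be the number of agents who have two contracts with the same partner. This number is typically small. Given where one of a student's slots goes, another of her slots, of class $c$, goes to the same school with probability at most $\Delta/N_c$. Summing over pairs of slots gives $\E p\le2K\Delta^2$.

\begin{theorem}[Accuracy]\label{thm:accuracy}
With probability at least $1-e^{-t}$, for every integer $k\ge0$ and every $k$-stable matching $\mu$ there are $x,y\in[0,1]^K$ with
\[ r(x,y)+|\varphi(\mu)-\pred(x,y)|\le\kappa\Delta^2\sqrt{N\big(t+d\log(eN/d)\big)}, \]
where $d=\min\{N,\Delta(k+p)\}$, and $d\log(eN/d)$ is read as zero if $d=0$.
\end{theorem}

\subsection{An Urn Experiment}\label{sec:urn}

Theorems \ref{thm:existence} and \ref{thm:accuracy} treat the two sides symmetrically, so in proving them we assume that students are substitutable.

Let $T$ map subsets of $E_S$ to subsets of $E_S$, and let $G$ do the same for $E_H$. Call $(U,B)$ a \emph{$(T,G)$-solution} for $\pi$ if
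\[ U=\pi T(B)\qquad\text{and}\qquad \pi B=G(U). \]
A $(W_S,W_H)$-solution says that the contracts available to each side are those wanted by the other side. Every such solution yields a stable matching (Lemma \ref{lem:translate}). To count solutions, we need only the following property of $W_S$.

\begin{definition}
The map $T$ is \textbf{causal} if it can be computed by a deterministic procedure that visits each slot of $E_S$ once. On visiting $e$, the procedure announces whether $e\in T(B)$, and only then learns whether $e\in B$. The order of visits may depend on what it has learned.
\end{definition}

\begin{lemma}\label{lem:causal}
If students are substitutable, then $W_S$ is causal.
\end{lemma}

\begin{proof}
Treat the students one at a time. For student $s$, write $B_s=B\cap E_s$, and let $R$ be the set of her visited slots that were found not to be in $B$. If $C_s(E_s\setminus R)$ contains an unvisited slot, visit the first such slot $e$ and announce ``yes.'' This is correct by substitutability, as $B_s+e\subseteq E_s\setminus R$. Otherwise $C_s(E_s\setminus R)\subseteq B_s$. By \eqref{eq:irc}, each unvisited slot $e$ then satisfies $C_s(B_s+e)=C_s(E_s\setminus R)$, which does not contain $e$. Visit these slots in a fixed order and announce ``no.''
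\end{proof}

A \emph{count vector} is an integer vector $m$ with $0\le m_c\le N_c$. There are $e^{t_0}$ of them. Given a causal map $T$, define $T_m$ by running the same procedure, but reversing any announcement that would create more than $m_c$ ``yes'' or more than $N_c-m_c$ ``no'' announcements in class $c$. Then $T_m$ is causal and $|T_m(B)|_c=m_c$ for every $B$. All reversals within a class go in the same direction, so
\begin{equation}\label{eq:reversals}
|T_m(B)\sd T(B)|=\sum_c\big||T(B)|_c-m_c\big|.
\end{equation}

The \emph{urn experiment} for $(T,G,m)$ generates a triple $(\pi,U,B)$ as follows.
\begin{enumerate}
\item Choose $U\subseteq E_H$ uniformly subject to $|U|_c=m_c$ for all $c$. \emph{Mark} the slots in $G(U)$.
\item For each class, place its school slots that lie in $U$ in a ``yes'' urn, and the rest in a ``no'' urn. Put each urn in an independent uniformly random order.
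\item Run the procedure for $T_m$. When it makes an announcement about a slot $e$, let $\pi(e)$ be the next slot in the corresponding urn of $e$'s class. Put $e$ in $B$ if and only if $\pi(e)$ is marked.
\end{enumerate}
By the definition of $T_m$, this exactly empties every urn.

\begin{lemma}[Urn Identity]\label{lem:urn}
Let $T$ be causal and $G$ arbitrary. The experiment outputs only triples in which $(U,B)$ is a $(T_m,G)$-solution for $\pi$, and outputs each of them with probability $1/\prod_cN_c!$. Hence, for uniformly random $\pi$ and any function $f$,
\begin{equation}\label{eq:urn}
\E\sum_{(T_m,G)\text{-solutions }(U,B)}f(\pi,U,B)=\E^*f(\pi,U,B),
\end{equation}
where $\E^*$ refers to the experiment. The expected number of $(T,G)$-solutions is at most $\prod_c(N_c+1)$.
\end{lemma}

\begin{proof}
The output is a solution by construction. Conversely, fix a triple in which $(U,B)$ is a $(T_m,G)$-solution for $\pi$. The set $B$ determines the order in which slots are visited. So the experiment can output this triple only if it chooses $U$, and lists the slots of each urn in the order in which their partners under $\pi$ are visited. If it does so, induction on the visits shows that it does output this triple. The probability of these choices is
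\[ \prod_c\binom{N_c}{m_c}^{-1}\frac1{m_c!\,(N_c-m_c)!}=\prod_c\frac1{N_c!}. \]
This is also the probability of $\pi$ under the uniform distribution, which proves \eqref{eq:urn}. By \eqref{eq:reversals}, every $(T,G)$-solution is a $(T_m,G)$-solution for $m=(|U|_c)_c$. Taking $f=1$ and summing over $m$ proves the last claim.
\end{proof}

Thus there is \emph{exactly one} $(T_m,G)$-solution on average, whatever schools' preferences may be. This average might in principle come from very rare markets with very many solutions. A second application of the same lemma rules this out.

\begin{lemma}[Second Moment]\label{lem:second}
Let $T$ be causal, and let $P$ be a set of pairs $(U,B)$ that has probability $\alpha$ in the experiment. Then a uniformly random $\pi$ has a $(T_m,G)$-solution in $P$ with probability at least $\alpha e^{-4t_0}$.
\end{lemma}

\begin{proof}
Let $Z(\pi)$ count the $(T_m,G)$-solutions, and let $Z_P(\pi)$ count those in $P$. By \eqref{eq:urn},
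\[ \E Z_P=\alpha,\qquad \E Z_P^2\le\E[Z_PZ]=\E^*\big[\one((U,B)\in P)\,Z(\pi)\big]. \]
Condition on $(U,B)$ in the experiment. By Lemma \ref{lem:urn}, $\pi$ is then uniform among the class-preserving bijections that send $T_m(B)$ onto $U$ and $B$ onto $G(U)$. Split each class of student slots by membership in $T_m(B)$ and $B$, and each class of school slots by membership in $U$ and $G(U)$. The conditional law of $\pi$ is the uniform class-preserving law for these finer classes.

The map $T_m$ is causal, and causality does not refer to classes. We may therefore apply the last claim of Lemma \ref{lem:urn} to the finer classes, with $T_m$ in the role of $T$. Each class was split into at most four parts, so $\E^*[Z\mid U,B]\le\prod_c(N_c+1)^4=e^{4t_0}$. Thus $\E Z_P^2\le\alpha e^{4t_0}$, and for $\alpha>0$ the result follows from $\p(Z_P>0)\ge(\E Z_P)^2/\E Z_P^2$.
\end{proof}

The appendix shows that the experiment behaves as the continuum model predicts. Theorem \ref{thm:accuracy} then follows from \eqref{eq:urn}. For Theorem \ref{thm:existence}, Lemma \ref{lem:second} provides a set of bijections with good solutions, and this set is large enough that most bijections are close to it.

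\section{Applications and Limits}\label{sec:applications}

\subsection{Responsive Preferences}

To recover the setting of Arnosti (2022), let a label be a pair $(\tau,a)$ with priority $a\in[0,1]$. Each student applies to one school of each acceptable type and wants her best offer. A school of type $\tau$ takes the $q_\tau\ge1$ applicants of highest priority. (Take $u_\tau=\sum(1+a)$ on sets of size at most $q_\tau$, and its negative on larger sets.) His assumption of strict priorities says that $\lambda$ has no atoms. If $\Lambda_\tau(a)$ is the integral of $I\,d\lambda$ over priorities above $a$ at type $\tau$, then \eqref{eq:admissions} becomes
\[ A(\tau,a)=\sum_{j=0}^{q_\tau-1}e^{-\Lambda_\tau(a)}\Lambda_\tau(a)^j/j!, \]
which is his Poisson vacancy function. A student wants an application exactly when all of her better applications fail, so $\mI$ also agrees with his definition. His Theorem 3 shows that under strict priorities these equations have a unique solution $(I,A)$. Theorem \ref{thm:main}(b) therefore gives the following.

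\begin{corollary}
In this setting, $\varphi(\mu)/n$ converges in probability to $\pred(I,A)$, uniformly over the stable matchings $\mu$ of $\M_n$. In particular, the share of type $\tau$ schools that enroll fewer than $q_\tau$ students of priority above $a$ converges to $A(\tau,a)$.
\end{corollary}

\subsection{Teams, Couples and Coalitions}

If each student wants a single position, then students are substitutable and Theorem \ref{thm:main} places no restriction on schools. They may have minimum enrollments, budgets, proportionality targets, or any other preferences over teams.

If schools are responsive, then there is no restriction on students. A ``student'' may be a couple that ranks pairs of positions at distinct hospitals, with the hospital's type recording its city. The share of couples is arbitrary, and no excess supply of positions is needed.

Finally, let each ``school'' be a person who can join one group, and each ``student'' be a potential group that wants all of its members or none. Stable matchings are then the core partitions of a coalition formation game. Labels record each member's value for the group, and these values may be correlated arbitrarily. Theorem \ref{thm:main} shows that the core is nonempty after removing a vanishing fraction of the potential groups. For groups of two, P\k{e}ski (2017) reaches a related conclusion in a random utility model.

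\subsection{The Assumptions Are Needed}

Our first example shows that exact stability is too much to ask, and that the average class size must grow if the deleted fraction is to vanish. The propositions in this section are proved in Appendix \ref{app:applications}.

\begin{proposition}\label{prop:cycles}
For every $M$ and every even $K$, there is a shuffled market with $K$ classes of size $M$, $\Delta=2$ and substitutable students, in which the least $k$ that admits a $k$-stable matching satisfies $\E k/N\ge(\log M-O(1))/(4M)$.
\end{proposition}

The second is a sparse counterpart of the nonexistence examples for continuum economies in Azevedo and Hatfield (2018) and Jagadeesan and Vocke (2024).

\begin{proposition}\label{prop:both}
There are shuffled markets with $n$ agents on each side, $K=3$, $\Delta=81$ and complementarities on both sides, which with probability tending to one have no $(n/20)$-stable matching.
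\end{proposition}

\subsection{Local Algorithms}

A \emph{local algorithm} gives each agent an independent uniform random number. It then decides whether to use each contract by a fixed measurable rule, which sees only the contracts, preferences and random numbers within a fixed distance. Any fixed number of rounds of proposals, rejections and withdrawals is of this form.

Consider the shuffled market with one class, an even number $n$ of schools, and $nd/2$ students. Schools are identical, have $d$ slots, and want all of them or none. Each student has two acceptable slots, ranks them, and can hold only one. By Corollary \ref{cor:shuffle}, an $O(\sqrt{n\log n})$-stable matching exists with probability tending to one.

\begin{proposition}\label{prop:local}
Fix a sufficiently large $d$, a local algorithm, and $k_n=o(n)$. The probability that the algorithm outputs a $k_n$-stable matching of this market tends to zero.
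\end{proposition}

\section{Conclusion}

Complementarities on one side of a market are compatible with approximate stability, even when they are widespread and every agent has few options. A modest amount of randomness in who applies where is enough. The resulting matchings can be predicted by the Poisson approach of Arnosti (2022), with his vacancy function replaced by the school's own choice rule.

Several questions remain. For bounded $\Delta$, the worst-case fraction of contracts that must be deleted lies between the orders $(\log M)/M$ and $\sqrt{(\log M)/M}$, and we do not know the correct order. Our results do not cover lists that include every school, or pairs who bargain over wages. Finally, the existence proof does not provide an efficient algorithm. Proposition \ref{prop:local} shows that there is an obstacle to finding one, and it would be useful to know for which complementarities this obstacle is absent.

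\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan (2008). Algorithmic barriers from phase transitions. \emph{Proc. FOCS}.
\bibitem{AgH} V. Aguiar and D. Hong (2026). The attention cost of stable matching. arXiv:2609.09693.
\bibitem{A15} N. Arnosti (2015). Short lists in centralized clearinghouses. \emph{Proc. ACM EC}.
\bibitem{A22} N. Arnosti (2022). A continuum model of stable matching with finite capacities. arXiv:2205.12881.
\bibitem{ABH} I. Ashlagi, M. Braverman and A. Hassidim (2014). Stability in large matching markets with complementarities. \emph{Operations Research} 62, 713--732.
\bibitem{AH} E. Azevedo and J. Hatfield (2018). Existence of equilibrium in large matching markets with complementarities. Working paper. An earlier version appeared in \emph{Proc. ACM EC} 2013.
\bibitem{BBS} \'A. Backhausz, C. Bordenave and B. Szegedy (2021). Typicality and entropy of processes on infinite trees. arXiv:2102.02653.
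\bibitem{CL} G. Carmona and K. Laohakunakorn (2024). Stable matching in large markets with occupational choice. \emph{Theoretical Economics} 19, 1261--1304.
\bibitem{CKK} Y.-K. Che, J. Kim and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87, 65--110.
\bibitem{EO} F. Echenique and J. Oviedo (2004). Core many-to-one matchings by fixed-point methods. \emph{Journal of Economic Theory} 115.
\bibitem{Fl} T. Fleiner (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28.
\bibitem{Fr} A. Frieze (1990). On the independence number of random graphs. \emph{Discrete Mathematics} 81.
\bibitem{GS} D. Gale and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\bibitem{GV} M. Greinecker and K. Vocke (2026). Many-to-many stable matching in large economies. arXiv:2604.26902.
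\bibitem{HK} J. Hatfield and S. Kominers (2012). Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics} 4.
\bibitem{HM} J. Hatfield and P. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.
\bibitem{JV} R. Jagadeesan and K. Vocke (2024). Stability in large markets. \emph{Review of Economic Studies} 91.
\bibitem{Kn} D. Knuth (1976). \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.
\bibitem{KPR} F. Kojima, P. Pathak and A. Roth (2013). Matching with couples: stability and incentives in large markets. \emph{Quarterly Journal of Economics} 128.
\bibitem{NV} T. Nguyen and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108.
\bibitem{Pe} M. P\k{e}ski (2017). Large roommate problem with non-transferable random utility. \emph{Journal of Economic Theory} 168.
\bibitem{RV} M. Rahman and B. Vir\'ag (2017). Local algorithms for independent sets are half-optimal. \emph{Annals of Probability} 45. arXiv:1402.0485.
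\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:results}}\label{app:results}

In Sections \ref{app:translate} through \ref{app:finite}, students are substitutable and $O(\cdot)$ hides absolute constants.

\subsection{Solutions and Matchings}\label{app:translate}

Fix $\pi$, and identify each contract with its two slots. A \emph{defect} of $(U,B)$ is a contract in $U\sd W_S(B)$ or in $B\sd W_H(U)$. A matching $\mu$ \emph{agrees} with $(U,B)$ at a student $s$ if $\mu_s=C_s(B_s)$, and at a school $h$ if $\mu_h=C_h(U_h)$.

\begin{lemma}\label{lem:translate}\mbox{}
\begin{itemize}
\item[(a)] If $(U,B)$ has $d$ defects, then some $\Delta^2d$-stable matching agrees with it at all but $(\Delta+1)d$ agents.
\item[(b)] If $\mu$ is $k$-stable, there are a pair $(U,B)$ and a set $X$ of at most $\min\{N,k+p\}$ schools such that $U=W_S(B)$, the set $B\sd W_H(U)$ contains only contracts of $X$, and $\mu$ agrees with $(U,B)$ outside $X$.
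\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X$ be the set of schools with a defect, and let $X'$ be the set of students who have a contract with a school in $X$. Then $|X|\le d$ and $|X'|\le\Delta d$. Let $\mu$ consist of the contracts in $U\cap B$ whose school is outside $X$. Since $W_v(Y)\cap Y=C_v(Y)$, this matching agrees with $(U,B)$ outside $X\cup X'$. Schools in $X$ hold nothing, and each $s\in X'$ holds a subset of $C_s(B_s)$. Hence $\mu$ is individually rational.

Delete the at most $\Delta^2d$ unused contracts of students in $X'$. Suppose that a blocking set $Y$ survives. It involves no agent of $X\cup X'$. If $e\in Y_s$, then substitutability and \eqref{eq:pi} give $e\in W_s(\mu_s)=W_s(B_s)=U_s$. Thus each school $h$ in $Y$ satisfies $C_h(U_h)=\mu_h\subseteq\mu_h\cup Y_h\subseteq U_h$. By \eqref{eq:irc}, $C_h(\mu_h\cup Y_h)=\mu_h$, so $Y$ does not block.

(b) Fix a set of at most $k$ contracts that meets every blocking set. Let $X$ consist of the schools that have one of these contracts, or have two contracts with one student. Let $U=W_S(\mu)$, which contains $\mu$ by individual rationality.

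For $h\notin X$, consider $Y=C_h(U_h)\setminus\mu_h$. By \eqref{eq:irc}, $Y\subseteq C_h(\mu_h\cup Y)$. Each student has at most one contract in $Y$, and wants it. So if $Y$ were nonempty, it would be a blocking set that avoids the fixed set. Hence $C_h(U_h)\subseteq\mu_h\subseteq U_h$, and $C_h(U_h)=C_h(\mu_h)=\mu_h$.

Define $B_h=W_h(U_h)$ for $h\notin X$, and $B_h=\mu_h$ for $h\in X$. Then $B\cap U=\mu$. If $e\in C_s(B_s)$, substitutability gives $e\in W_s(\mu_s)=U_s$, and so $e\in\mu_s$. By \eqref{eq:irc}, $C_s(B_s)=C_s(\mu_s)=\mu_s$. By \eqref{eq:pi}, $W_s(B_s)=W_s(\mu_s)=U_s$.
\end{proof}

\subsection{Concentration in the Urn Experiment}

For a count vector $m$, let $x^m=(m_c/N_c)_c$ and $y^m=\mA(x^m)$. For $F\subseteq E_H$, let $G_F(U)=W_H(U)\sd F$. From now on, $T=W_S$.

\begin{lemma}\label{lem:typical}
There is an absolute constant $\kappa_0$ with the following property. If $t\ge t_0+\log J$ and $|F|\le t$, then with probability at least $1-e^{-t}$ the experiment for $(T,G_F,m)$ outputs a pair with
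\begin{equation}\label{eq:typical}
\sum_c\big||W_S(B)|_c-N_c\mI_c(y^m)\big|+\big|\Phi(U,B)-\pred(x^m,y^m)\big|\le\kappa_0\Delta^2\sqrt{Nt}.
\end{equation}
\end{lemma}

We call a pair satisfying \eqref{eq:typical} \emph{$(m,t)$-typical}. This property does not depend on $\pi$.

\begin{proof}
Write $x=x^m$, $y=y^m$ and $\sigma=\sqrt{Nt}$. We write $\xi\lesssim\zeta$ if for every fixed $\varepsilon>0$, we have $\xi\le\kappa_\varepsilon\zeta$ outside an event of probability $\varepsilon e^{-t}$, where $\kappa_\varepsilon$ depends only on $\varepsilon$. We combine a bounded number of such statements, so it suffices to bound the left side of \eqref{eq:typical} in this sense.

We use the following fact. Let $g$ be a function of $N$ independent variables with values in $\mathbb R^q$, where $q\le2K$. If changing one variable changes $g$ by at most $\beta$ in $\ell^1$, then
\begin{equation}\label{eq:mcd}
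\|g-\E g\|_1\lesssim\beta\sigma.
\end{equation}
This follows from McDiarmid's inequality applied to each of the $2^q$ signed sums of coordinates, since $t\ge K\log2$.

\emph{Step I: the urns start with the right share of marks.} Draw $\hat U$ with the law of $U^x$. Obtain $U$ by adding or removing uniformly random slots in each class until the counts equal $m$. By symmetry $U$ has the required law, and $|U\sd\hat U|\lesssim\sigma$ by \eqref{eq:mcd}. For $V\subseteq E_H$, define
\[ g_{c,\mathrm{yes}}(V)=\sum_{f\in V\text{ of class }c}\big(\one(f\in W_H(V))-y_c\big), \]
and define $g_{c,\mathrm{no}}(V)$ by the same sum over $f\notin V$. The events $f\in\hat U$ and $f\in W_H(\hat U)$ are independent, and $y=\mA(x)$. Therefore $\E g(\hat U)=0$. Adding or removing one slot changes $g$ by at most $2\Delta$ in $\ell^1$. By \eqref{eq:mcd} and the bound on $|U\sd\hat U|$, we get $\|g(U)\|_1\lesssim\Delta\sigma$.

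For each nonempty urn $j$, let $c(j)$ be its class, $n_j$ its size, and $q_j$ its initial share of marked slots. Since $|F|\le\min\{t,N\}\le\sigma$,
\begin{equation}\label{eq:initial}
\sum_jn_j|q_j-y_{c(j)}|\le\|g(U)\|_1+|F|\lesssim\Delta\sigma.
\end{equation}

\emph{Step II: these shares change little.} Condition on $U$. Let $q_{j,i}$ be the share of marks among the last $i$ slots of urn $j$. Hoeffding's inequality for sampling without replacement gives $\p(|q_{j,i}-q_j|\ge u)\le2e^{-2iu^2}$. By the triangle inequality for the sub-Gaussian norm, $R_j=\sum_{i=1}^{n_j}|q_{j,i}-q_j|$ has sub-Gaussian norm $O(\sqrt{n_j})$, and hence also mean $O(\sqrt{n_j})$. The $R_j$ are independent. So their sum has mean $O(\sqrt{KN})$, and after centering has sub-Gaussian norm $O(\sqrt N)$. Thus $\sum_jR_j\lesssim\sigma$.

Let $\rho_e$ be the share of marks in the urn used by slot $e$, just before $e$ draws from it, and let $c(e)$ be the class of $e$. Every urn is emptied, so \eqref{eq:initial} gives
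\begin{equation}\label{eq:drift}
\sum_{e\in E_S}|\rho_e-y_{c(e)}|=\sum_j\sum_{i=1}^{n_j}|q_{j,i}-y_{c(j)}|\lesssim\Delta\sigma.
\end{equation}

\emph{Step III: coupling with independent admissions.} Given $U$ and the earlier draws, the next slot $e$ is determined, and it enters $B$ with probability $\rho_e$. Using extra randomness, put $e$ in a set $\hat B$ with conditional probability $y_{c(e)}$, in such a way that the two decisions differ with conditional probability $|\rho_e-y_{c(e)}|$. Each slot is visited once, and its conditional probability of entering $\hat B$ does not depend on the past. Hence $\hat B$ has the law of $B^y$. The number of differing decisions minus the sum of their conditional probabilities is a martingale with increments bounded by one. Azuma's inequality and \eqref{eq:drift} give $|B\sd\hat B|\lesssim\Delta\sigma$.

\emph{Step IV: conclusion.} By \eqref{eq:mcd}, $\sum_c\big||W_S(\hat B)|_c-N_c\mI_c(y)\big|\lesssim\Delta\sigma$. Replacing $\hat B$ by $B$ changes this sum by at most $\Delta|B\sd\hat B|\lesssim\Delta^2\sigma$. Next, apply McDiarmid's inequality to each of the $J$ coordinates of each of the two sums in $\Phi$. This gives $|\Phi(\hat U,\hat B)-\pred(x,y)|\lesssim\sigma$. Replacing $(\hat U,\hat B)$ by $(U,B)$ changes $\Phi$ by at most $|U\sd\hat U|+|B\sd\hat B|\lesssim\Delta\sigma$.
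\end{proof}

\subsection{Proof of Theorems \ref{thm:existence} and \ref{thm:accuracy}}\label{app:finite}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Fix $m$. Let $\Omega_m$ be the set of bijections that have an $(m,t)$-typical $(T_m,W_H)$-solution. By Lemma \ref{lem:typical} with $F=\emptyset$, typical pairs have probability at least $1/2\ge e^{-t}$ in the experiment. Lemmas \ref{lem:causal} and \ref{lem:second} give $\p(\Omega_m)\ge e^{-5t}$.

Let $D_m(\pi)$ be the least number of slots at which $\pi$ differs from a member of $\Omega_m$. Reveal $\pi$ one slot at a time. The completions of any two possible values of the next slot are matched by a transposition, which changes $D_m$ by at most two. By Azuma's inequality, each of the events $D_m\ge\E D_m+u$ and $D_m\le\E D_m-u$ has probability at most $e^{-u^2/(8N)}$. Because $\p(D_m=0)\ge e^{-5t}$, it follows that $\E D_m\le\sqrt{40Nt}$. Hence $\p(D_m>11\sqrt{Nt})\le e^{-2t}$. There are at most $e^t$ count vectors. So with probability at least $1-e^{-t}$, we have $D_m(\pi)\le11\sqrt{Nt}$ for all $m$. Assume this from now on.

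Given $(x,y)$, write $r=r(x,y)$, and choose $m$ with $\|x-x^m\|\le K$. Coupling the random sets slot by slot shows that $\mI$ and $\mA$ are $\Delta$-Lipschitz for $\|\cdot\|$, and that $\pred$ is $1$-Lipschitz in each argument. Therefore $\|y-y^m\|\le r+\Delta K$, and
\begin{equation}\label{eq:round}
\|x^m-\mI(y^m)\|=O(\Delta r+\Delta^2K),\qquad |\pred(x^m,y^m)-\pred(x,y)|=O(r+\Delta K).
\end{equation}
Note that $K\le\sqrt{NK}=O(\sqrt{Nt})$.

Let $\pi'\in\Omega_m$ be closest to $\pi$, and let $(U,B)$ be a typical solution for $\pi'$. By \eqref{eq:reversals}, its number of defects under $\pi'$ is $\sum_c\big||W_S(B)|_c-m_c\big|$. By \eqref{eq:typical} and \eqref{eq:round}, this is $O(\Delta r+\Delta^2\sqrt{Nt})$. Under $\pi$, the same pair has at most $D_m(\pi)$ additional defects. Lemma \ref{lem:translate}(a) gives a $k$-stable matching $\mu$ with
\[ k+|\varphi(\mu)-\Phi(U,B)|=O(\Delta^3r+\Delta^4\sqrt{Nt}). \]
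Combining this with \eqref{eq:typical} and \eqref{eq:round} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:accuracy}]
For $d\in\{0,\dots,N\}$, let $\hat t_d=3t+d\log(eN/d)$, which is at least $d$. Fix $d$, a count vector $m$, and a set $F$ with $|F|\le d$. By \eqref{eq:urn} and Lemma \ref{lem:typical}, the expected number of $(T_m,G_F)$-solutions that are not $(m,\hat t_d)$-typical is at most $e^{-\hat t_d}$. There are at most $(eN/d)^d$ choices of $F$. By \eqref{eq:t0}, there are at most $e^t$ choices of $m$ and at most $e^t$ choices of $d$. So with probability at least $1-e^{-t}$, no such solution exists for any $(d,m,F)$.

On this event, let $\mu$ be $k$-stable, and take $(U,B)$ and $X$ from Lemma \ref{lem:translate}(b). Let $F=\pi B\sd W_H(U)$ and $m=(|U|_c)_c$. Then $|F|$ and $|X|$ are at most $d=\min\{N,\Delta(k+p)\}$. Since $|W_S(B)|_c=m_c$, equation \eqref{eq:reversals} shows that $(U,B)$ is a $(T_m,G_F)$-solution. It is therefore $(m,\hat t_d)$-typical. The first term in \eqref{eq:typical} equals $r(x^m,y^m)$, and $|\varphi(\mu)-\Phi(U,B)|\le d\le(N\hat t_d)^{1/2}$. Thus $(x^m,y^m)$ satisfies the stated bound.
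\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We approximate $\M_n$ by a shuffled market. In this proof, $\mI$, $\mA$ and $\pred$ are the maps of Section \ref{sec:model}, and $\|\cdot\|_1$ is the norm of $L^1(\lambda)$.

\smallskip
\emph{Step I: continuity and existence.} By coupling, $\mI$, $\mA$ and $\pred$ are Lipschitz for $\|\cdot\|_1$. Now let interest functions $I_j$ converge to $I$ weakly in $L^2(\lambda)$. For bounded measurable $g$,
\[ \E g(\Pi_\tau^{I_j})=e^{-\int_{\Z_\tau}I_j\,d\lambda}\sum_{d\ge0}\frac1{d!}\int_{\Z_\tau^d}g(z_1,\dots,z_d)\prod_{i=1}^dI_j(z_i)\,d\lambda^d. \]
The products in this formula converge weakly in $L^2(\lambda^d)$. Indeed, they are bounded, and they converge against product functions, whose span is dense. Hence $\E g(\Pi_\tau^{I_j})\to\E g(\Pi_\tau^I)$. In particular $\mA(I_j)\to\mA(I)$ almost everywhere, so
\begin{equation}\label{eq:weak}
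I_j\to I\text{ weakly}\quad\Longrightarrow\quad\|\mA(I_j)-\mA(I)\|_1\to0.
\end{equation}
The set of interest functions is convex, and is compact and metrizable in the weak topology. By \eqref{eq:weak}, $\mI\circ\mA$ is continuous on it. The Schauder--Tychonoff theorem yields a stable outcome.

\smallskip
\emph{Step II: choosing classes.} Take an increasing sequence of finite partitions of $\Z$ that refine $\{\Z_\tau\}$ and generate the Borel sets. Cells of measure zero are ignored. To \emph{redraw} a label is to replace it by an independent sample from $\lambda$ conditioned on its cell. For bounded measurable $g$ on $\Z^d$, redrawing changes $g$ in $L^1(\lambda^d)$ by at most twice the distance from $g$ to its average over product cells. By martingale convergence, this tends to zero along the sequence.

Fix an integer $\Delta\ge L$. Call a school \emph{regular} if
\begin{itemize}
\item it has at most $\Delta$ applications,
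\item redrawing their labels leaves its ranking of subsets unchanged, and
\item redrawing changes the value of $\varphi$ on each subset by at most $e^{-\Delta}$.
\end{itemize}
For each $\Delta$, these conditions involve finitely many bounded measurable functions. We can therefore select partitions $\mathcal Q_\Delta$ along a subsequence so that a school whose labels form a Poisson process of intensity $\lambda$ on $\Z_\tau$ is irregular with probability $O(e^{-\Delta})$. Here and below, constants may depend on the primitives but not on $\Delta$. Let $P_\Delta$ denote averaging over the cells of $\mathcal Q_\Delta$. When proving (a), we also choose the partitions so that $\|I-P_\Delta I\|_1+\|A-P_\Delta A\|_1\le e^{-\Delta}$.

Call a quantity \emph{negligible} if there are constants $a,b>0$ such that, for each fixed $\Delta$, it is at most $ae^{-b\Delta}$ with probability tending to one as $n\to\infty$. This property is preserved by sums, square roots, and multiplication by powers of $\Delta$.

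\smallskip
\emph{Step III: a shuffled market.} Build $\M_n'$ with the same students as $\M_n$. Send each application independently to a uniform school of the right type, and let the school see a redrawn label, both for its preferences and for $\varphi$. Split each school with more than $\Delta$ applications into agents with one slot each, who prefer $\emptyset$ and have $\varphi=0$. We couple the markets by using the same destinations in $\M_n$, except that a student whose destinations are not distinct is \emph{rerouted}. The expected number of rerouted students is $O(1)$.

Given the students' types, the applications in a cell have independent and identically distributed pairs (destination, redrawn label). Condition also on the set of redrawn labels at each school. By exchangeability, $\M_n'$ is then a shuffled market whose classes are the cells. Almost surely, its preferences are strict and the same side is substitutable as in $\M_n$. Write $\mI^n$, $\mA^n$, $\pred^n$ and $r^n$ for its maps, and identify vectors in $[0,1]^K$ with step functions on $\Z$.

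Students are independent and send at most $L$ applications each. So before splitting, the applications at any two given schools, with their original and redrawn labels, converge in total variation to independent Poisson processes. Their numbers have bounded moments of every order. By Chebyshev's inequality, averages over schools of polynomially bounded functions converge in probability to their Poisson expectations. Averages over students converge by the law of large numbers. This has three consequences.
\begin{itemize}
\item[(i)] For each cell $c$, $N_c/n\to\lambda(c)$ in probability.
\item[(ii)] The share of irregular schools is negligible. In both markets, $\sum_v|E_v|^2=O(n)$ with probability tending to one.
\item[(iii)] The following is negligible, uniformly over step functions $x$ and $y$:
\[ \|\mI^n(y)-P_\Delta\mI(y)\|_1+\|\mA^n(x)-P_\Delta\mA(x)\|_1+|\pred^n(x,y)/n-\pred(x,y)|. \]
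\end{itemize}
To verify (iii), first fix $x$ and $y$. The student terms converge directly. For the school terms, thinning a Poisson process of intensity $\lambda$ by $x$ gives $\Pi_\tau^x$. By Mecke's formula, the competitors seen by an application have this same law. The only limiting error comes from split schools, and it is $O(e^{-\Delta})$. Uniformity holds because for fixed $\Delta$, the maps are uniformly Lipschitz on a compact cube.

\smallskip
\emph{Step IV: moving matchings between the markets.} We claim that every $k$-stable matching $\mu$ of either market yields a $k'$-stable matching $\mu'$ of the other, where $(k'-k)/n$ and $|\varphi(\mu')-\varphi(\mu)|/n$ are negligible, uniformly in $\mu$.

Let $X$ consist of the irregular schools (or their pieces), the rerouted students, and the schools to which these students apply in either market. Every other agent has the same applications and preferences in both markets. Remove from $\mu$ all contracts of agents in $X$. Then remove all contracts of every agent on the unrestricted side who lost a contract. Call the result $\mu'$. Agents in $X$ hold nothing. Other agents on the unrestricted side hold nothing or are unaffected, and those on the substitutable side hold subsets of what they held. So $\mu'$ is individually rational in the other market.

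Let $X'$ consist of $X$ and all agents whose holdings changed. A set that blocks $\mu'$ and involves no agent of $X'$ also blocks $\mu$ in the original market. So we may take $k'$ to be $k$ plus the number of contracts of $X'$. By the Cauchy--Schwarz inequality and (ii), any $\varepsilon n$ agents have $O(\sqrt\varepsilon\,n)$ contracts. This bounds the number of pieces of split schools, so $|X|/n$ is negligible. Every agent of $X'$ is within distance two of $X$. Three more applications of the same inequality show that $|X'|/n$ and $(k'-k)/n$ are negligible. Each agent outside $X'$ changes its contribution to $\varphi$ by at most $e^{-\Delta}$. This proves the claim.

\smallskip
\emph{Step V: proof of (a).} Let $x=P_\Delta I$ and $y=P_\Delta A$. By (i), (iii) and the Lipschitz bounds, $r^n(x,y)/n$ and $|\pred^n(x,y)/n-\pred(I,A)|$ are negligible. Apply Theorem \ref{thm:existence} with $t=t_0+\log J$, which is of order $\log n$ for fixed $\Delta$. Then apply Step IV. We obtain a $k$-stable matching $\mu$ of $\M_n$ for which $k/n$ and $|\varphi(\mu)/n-\pred(I,A)|$ are negligible. Choosing $\Delta$ large makes both at most $\delta$.

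\smallskip
\emph{Step VI: proof of (b).} Move a $k_n$-stable matching $\mu$ to $\M_n'$ by Step IV, and apply Theorem \ref{thm:accuracy} with the same $t$. Since $\E p\le2K\Delta^2$, the ratio $d/N$ in that theorem is negligible. So is $(d/N)\log(eN/d)\le2\sqrt{d/N}$. By (i) and (iii), there are constants $a,b>0$ such that, with probability tending to one, every such $\mu$ has step functions $x,y$ with $|\varphi(\mu)/n-\pred(x,y)|\le ae^{-b\Delta}$ and
\begin{equation}\label{eq:approx}
\|x-P_\Delta\mI(y)\|_1+\|y-P_\Delta\mA(x)\|_1\le ae^{-b\Delta}.
\end{equation}

It remains to show that for large $\Delta$, \eqref{eq:approx} forces $\pred(x,y)$ to be within $\delta/2$ of the prediction of a stable outcome. If not, there are counterexamples $(x_\Delta,y_\Delta)$ along a sequence $\Delta\to\infty$. Pass to a subsequence on which $x_\Delta$ converges weakly to some $I$, and let $A=\mA(I)$. The operators $P_\Delta$ are contractions of $L^1$ that converge strongly to the identity. So \eqref{eq:weak} and \eqref{eq:approx} give $y_\Delta\to A$ in $L^1$, and then $x_\Delta\to\mI(A)$ in $L^1$. Thus $I=\mI(A)$, the outcome $(I,A)$ is stable, and $\pred(x_\Delta,y_\Delta)\to\pred(I,A)$. This is a contradiction. \qed

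\section{Proofs from Section \ref{sec:applications}}\label{app:applications}

A school that wants all of its contracts or none is \emph{open} if it holds all of them, and \emph{closed} otherwise.

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
Take $K/2$ disjoint blocks, each with $M$ students, $M$ schools, and two classes of its own. Every agent has one slot of each class. Each student can hold one slot, finds both acceptable, and prefers the first class. Each school wants both slots or neither. A block decomposes into cycles, whose numbers of schools are distributed as the cycle lengths of a uniform permutation of $M$ elements.

Consider a cycle with an odd number $j\ge3$ of schools, and any individually rational matching. Adjacent schools share a student, so they cannot both be open. Since $j$ is odd, some two adjacent schools are closed, and their common student is unmatched. Her second choice is the first choice of its other applicant, so that school's two contracts form a blocking set. Hence each such cycle requires a deletion. The expected number of cycles of length $j\le M$ is $1/j$, so a block contains $\frac12\log M-O(1)$ such cycles in expectation. It has $2M$ contracts, which gives the bound.
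\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:both}]
Give every agent 40 slots of class 1, 40 of class 2, and one of class 3. The only sets preferred to $\emptyset$ are certain pairs of slots, which we name by their classes. Students rank pairs $\{1,3\}$ above pairs $\{1,2\}$ above $\emptyset$. Schools rank pairs $\{2,3\}$ above pairs $\{1,2\}$ above $\emptyset$. The rankings are otherwise arbitrary.

Let $\mu$ be $k$-stable with $k\le n/20$. Suppose that $a$ students hold $\{1,3\}$ and $b$ hold $\{1,2\}$, while $a'$ schools hold $\{2,3\}$ and $b'$ hold $\{1,2\}$. Counting contracts of classes 1 and 2 gives $a+b=b'$ and $b=a'+b'$. Hence $a=a'=0$ and $b=b'$. At least $2b-n$ contracts of class 3 join two matched agents, and each of these blocks on its own. Thus $2b-n\le k$. Call an agent \emph{free} if it is unmatched and has no deleted contract. Each side has at least $(n-k)/2-k>2n/5$ free agents.

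Direct contracts of class 1 from students to schools, and contracts of class 2 from schools to students. A directed cycle of free agents would block $\mu$, so the free agents can be ordered with all arcs among them pointing forward. Take the shortest initial segment containing at least $n/5$ agents of one side. At least $n/5$ agents of the other side come after it, and they send no arc into it. So there are sets of at least $n/5$ students and at least $n/5$ schools that share no contract of class 1, or share none of class 2.

For given sets and a given class, at least $8n$ student slots must avoid a fifth of the school slots. This has probability at most $(4/5)^{8n}$. The probability that any such sets exist is therefore at most $2\cdot4^n(4/5)^{8n}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Here $\mA(x)=x^{d-1}$ and $\mI(y)=1-y/2$. There is a unique pair $(x_*,y_*)$ with residual zero, determined by $y_*=(1-y_*/2)^{d-1}$. At $y=a(\log d)/d$, the right side is $d^{-a/2+o(1)}$ as $d\to\infty$. Hence $y_*=(2+o(1))(\log d)/d$, and the predicted share of open schools is
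\[ \alpha_d=x_*^d=x_*y_*=(2+o(1))(\log d)/d. \]
By compactness, pairs with residual $o(n)$ converge to $(x_*,y_*)$. Theorem \ref{thm:accuracy} therefore shows that, with probability tending to one, every $k_n$-stable matching opens $(\alpha_d+o(1))n$ schools.

View schools as vertices and students as edges. This gives the random $d$-regular multigraph of the configuration model, with uniformly random slot numberings and first choices. Two independently chosen vertices have neighborhoods of any fixed radius that are disjoint trees with probability tending to one. So under a local algorithm, the share of open schools converges in probability to the corresponding probability on the infinite $d$-regular tree. The same holds for the share of edges that join two open schools.

Suppose that the algorithm succeeds with probability bounded away from zero along a subsequence. Then the first limit equals $\alpha_d$, and the second equals zero by individual rationality. On the tree, the slot numberings, first choices and random numbers can all be generated equivariantly from independent uniform labels on the vertices. The open schools therefore form a \emph{factor of i.i.d.} independent set, meaning an independent set that is a measurable equivariant function of such labels. Its density is $\alpha_d$. Rahman and Vir\'ag (2017, Theorem 2.1) prove that for every $\varepsilon>0$ and all sufficiently large $d$, every such set has density at most $(1+\varepsilon)(\log d)/d$. Taking $\varepsilon=1/2$ gives a contradiction.
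\end{proof}

\end{document}
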